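# Closed neighborhoods in the order sequential topology, Maharam submeasures, and a problem of von Neumann

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a $\sigma$-complete Boolean algebra with its order sequential topology. We show directly that every closed neighborhood of $\mathbf 0$ contains a ball of a Maharam submeasure. No chain condition or distributive law is needed. This gives short, self-contained proofs of two theorems of Balcar, Jech and Pazák:

1. A complete ccc Boolean algebra is the product of an algebra with a strictly positive Maharam submeasure and an algebra in which all nonempty open sets are topologically dense.
2. Under the p-ideal dichotomy, every weakly distributive complete ccc Boolean algebra has a strictly positive Maharam submeasure.

## 1. Introduction

This note concerns the way in which a Maharam submeasure is obtained from the order sequential topology $\tau_s$ of a Boolean algebra.

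Von Neumann asked ([Sc], Problem 163) whether ccc and weak distributivity characterize measure algebras among complete Boolean algebras. Maharam's work [M] separates this into two questions. Whether a strictly positive continuous submeasure yields a measure was answered negatively by Talagrand [Ta]. Whether von Neumann's conditions yield such a submeasure depends on the axioms of set theory. A Suslin algebra is a counterexample, but the answer is positive under Todorčević's dichotomy for p-ideals, by Balcar, Jech and Pazák [BJP] and Veličković [V]. The proof in [BJP] rests on the following theorem of that paper.

**Decomposition Theorem.** *In every complete ccc Boolean algebra $B$ there is an element $d$, with complement $m$, such that*

(i) *all nonempty open subsets of $(B\restriction d,\tau_s)$ are topologically dense;*

(ii) *there is a strictly positive Maharam submeasure on $B\restriction m$.*

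The original proof treats the weakly distributive and nowhere weakly distributive parts of $B$ separately and then joins them. On the first part it uses the theory of Balcar, Główczyński and Jech [BGJ]: the Fréchet property, a base of downward closed neighborhoods, a formula for closures, a lemma on triple joins, and the theorem that a ccc algebra with Hausdorff $\tau_s$ is metrizable. The later accounts known to us ([BJ] and [F], §§393, 539) also reach the submeasure through weak distributivity and separation properties. The short construction in [J] starts from uniform weak distributivity, which is more than the dichotomy directly supplies.

We replace the case distinction and all of this theory by one statement.

**Neighborhood Theorem.** *Let $B$ be a $\sigma$-complete Boolean algebra and let $K$ be a closed neighborhood of $\mathbf 0$ in $(B,\tau_s)$. Then $B$ has a Maharam submeasure $\mu\le 1$ such that $\{a:\mu(a)<1\}\subset K$.*

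Section 2 proves this and deduces the Decomposition Theorem. Section 3 deduces the theorem on von Neumann's problem, without using the decomposition. The only result quoted without proof is the consistency of the dichotomy. The results of [BJP] on independent reals are a separate matter and are not treated here.

The closest earlier argument is Lemma 4.11 of [BGJ]. From it we take the idea of choosing counterexamples in smaller and smaller neighborhoods and passing to their upper limits. That lemma concerns downward closed neighborhoods in a Fréchet algebra. The new point is to run the recursion along finite subalgebras, which removes both restrictions and gives the inclusion needed for a submeasure at once. The passage from a chain of neighborhoods to a submeasure is a form of the Birkhoff–Kakutani construction (compare [BGJ], [J]). A related result without chain conditions is due to Balcar and Hušek [BH], who obtain a nonzero Maharam submeasure on a complete algebra from a nonconstant sequentially continuous real function.

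We now fix the terminology. In a $\sigma$-complete algebra put
$$\limsup a_n=\bigwedge_k\bigvee_{n\ge k}a_n,\qquad \liminf a_n=\bigvee_k\bigwedge_{n\ge k}a_n .$$
The sequence *converges* to $a$, written $\lim a_n=a$, if both are equal to $a$; equivalently, if $\limsup(a_n\vartriangle a)=\mathbf 0$. Convergence in $B$ always has this meaning below. Monotone sequences converge, and limits are preserved by subsequences and by the Boolean operations.

A set is *closed* in $\tau_s$ if it contains the limits of its convergent sequences. A *neighborhood* of $a$ is any set with $a$ in its interior. Two facts follow immediately from these definitions.

- A neighborhood of $\lim a_n$ contains all but finitely many $a_n$.
- A map that preserves limits is continuous. In particular, a Boolean expression is continuous in each of its variables separately.

A *Maharam submeasure* is a monotone function $\mu:B\to[0,\infty)$ such that $\mu(\mathbf 0)=0$, $\mu(a\vee b)\le\mu(a)+\mu(b)$, and $\mu(a_n)\to0$ whenever $a_n$ decreases to $\mathbf 0$. It is *strictly positive* if it vanishes only at $\mathbf 0$. If $\mu_n\le1$ are Maharam submeasures, then so is $\sum_n2^{-n}\mu_n$.

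A complete algebra is *weakly distributive* if, given countable maximal antichains $P_0,P_1,\dots$, some maximal antichain consists of elements that meet only finitely many members of each $P_n$. In a complete ccc algebra, every set has a countable subset with the same supremum, and likewise for infima.

## 2. Decomposition theorem

Until the proof of the Decomposition Theorem, $B$ is only assumed to be $\sigma$-complete.

**Lemma 1.** *For every closed neighborhood $K$ of $\mathbf 0$ there is a closed neighborhood $L$ of $\mathbf 0$ such that $w\in K$ whenever $w\le x\vee y$ and $x,y\in L$.*

*Proof.* It is enough to find an open neighborhood $V$ with this property. Indeed, for each $w$ the separately continuous map $(x,y)\mapsto w\wedge(x\vee y)$ then sends $V\times V$, and hence $cl(V)\times cl(V)$, into $K$. So $L=cl(V)$ works.

Suppose that there is no such $V$, and let $U$ be the interior of $K$. We define finite subalgebras $A_0\subset A_1\subset\cdots$, starting with $A_0=\{\mathbf 0,\mathbf 1\}$. Given $A_n$, the set
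$$V_n=\{z:\ a\vee(b\wedge z)\in U\ \text{ for all } a\in A_n\cap U \text{ and } b\in A_n\}$$
is a finite intersection of open sets containing $\mathbf 0$. So there are $x_n,y_n\in V_n$ and $w_n\le x_n\vee y_n$ with $w_n\notin K$. Let $A_{n+1}$ be generated by $A_n$ and $x_n,y_n,w_n$. Put
$$A=\bigcup_nA_n,\qquad F=cl(A\cap U)\subset K,\qquad x=\limsup x_n,\qquad y=\limsup y_n .$$

We claim that
$$\text{if } a\in F \text{ and } b\in A, \text{ then } a\vee(b\wedge x)\in F \text{ and } a\vee(b\wedge y)\in F. \tag{1}$$
By continuity in $a$, we may assume that $a\in A\cap U$. Let $n$ be so large that $a,b\in A_n$. By the definition of $V_k$ and induction on $k\ge n$,
$$a\vee\big(b\wedge(x_n\vee\dots\vee x_k)\big)\in A_{k+1}\cap U .$$
Letting first $k$ and then $n$ tend to infinity, we get $a\vee(b\wedge x)\in F$. The same argument applies to $y$.

Now let $r_n=w_n-(x\vee y)$. Since $w_n\le x_n\vee y_n$ and $\limsup(x_n\vee y_n)=x\vee y$, the sequence $r_n$ converges to $\mathbf 0$. Fix $n$ with $r_n\in U$. We also have
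$$r_n=\lim_j\lim_k\Big(w_n-\bigvee_{i=j}^k(x_i\vee y_i)\Big)\in cl(A).$$
As $U$ is open, $U\cap cl(A)\subset F$, and so $r_n\in F$. Two applications of (1) give
$$w_n=r_n\vee(w_n\wedge x)\vee(w_n\wedge y)\in F\subset K,$$
contrary to the choice of $w_n$. $\square$

*Proof of the Neighborhood Theorem.* Let $K_0=K$, and let $K_{n+1}$ be given by Lemma 1 for $K_n$. Since $\mathbf 0\in K_{n+1}$, we have $K_{n+1}\subset K_n$. Define
$$\mu(a)=\inf\Big(\{1\}\cup\Big\{\frac1{n_1}+\dots+\frac1{n_k}\ :\ a\le a_1\vee\dots\vee a_k,\ \ a_i\in K_{n_i},\ \ n_i\ge1\Big\}\Big).$$
This function is monotone and subadditive. It is at most $1/n$ on the neighborhood $K_n$ of $\mathbf 0$, so it is a Maharam submeasure.

Let $\mu(a)<1$. Take $a_i$ and $n_i$ as above with $\sum 1/n_i<1$, arranged so that $n_1\le\dots\le n_k$. Then
$$\frac i{n_i}\le\frac1{n_1}+\dots+\frac1{n_i}<1,$$
so $n_i>i$ and $a_i\in K_i$. By downward induction on $j$, every element below $a_j\vee\dots\vee a_k$ belongs to $K_{j-1}$. For $j=1$ this gives $a\in K$. $\square$

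*Proof of the Decomposition Theorem.* For a Maharam submeasure $\mu$ on $B$ let $z(\mu)=\bigvee\{a:\mu(a)=0\}$. By ccc, $z(\mu)$ is the limit of an increasing sequence of elements $a_n$ with $\mu(a_n)=0$, and $\mu(z(\mu))\le\mu(z(\mu)-a_n)\to0$. Thus $\mu(a)=0$ if and only if $a\le z(\mu)$.

Let $d$ be the infimum of $z(\mu)$ over all Maharam submeasures $\mu\le1$, and let $m=-d$. By ccc, $d=\bigwedge_nz(\mu_n)$ for countably many of them. Then $\nu=\sum_n2^{-n}\mu_n$ vanishes exactly below $d$, which proves (ii).

For (i), let $G$ be open in $B\restriction d$ and let $g\in G$. Apply the Neighborhood Theorem to the algebra $B\restriction d$ and its closed neighborhood $K=g\vartriangle cl(G)$ of $\mathbf 0$. The resulting $\mu$ extends to $B$ by $a\mapsto\mu(a\wedge d)$, so $\mu(d)=0$ by the definition of $d$. Hence $K$, and therefore $cl(G)$, is all of $B\restriction d$. $\square$

*Remarks.* (i) The decomposition is unique. Let $d',m'$ be another one. A strictly positive Maharam submeasure on $B\restriction m'$ may be scaled and extended to $B$ as above. It then vanishes at $d$, so $d\le d'$. Every continuous real function on $B\restriction d'$ is constant, because nonempty open sets are dense there. Since $\nu$ preserves limits, $\nu(d')=0$, and so $d'\le d$.

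(ii) The Neighborhood Theorem gives two statements about arbitrary $\sigma$-complete algebras. Either there is a nonzero Maharam submeasure, or all nonempty open sets are dense. Also, $\tau_s$ is Hausdorff if and only if for each $a\ne\mathbf 0$ some Maharam submeasure is positive at $a$. For a complete ccc algebra with Hausdorff $\tau_s$ this forces $d=\mathbf 0$, which recovers the submeasure in the main theorem of [BGJ].

## 3. Weak distributivity

In this section $B$ is a weakly distributive complete ccc Boolean algebra, and $B^+=B-\{\mathbf 0\}$. The preparatory facts are known: Lemma 2 and its consequences come from [BGJ], [Q] and [BJP], and Lemma 3 from [BJP]. We include their proofs.

**Definition.** $I_s$ is the ideal of those countable sets $X\subset B^+$ that are finite or have a one-to-one enumeration converging to $\mathbf 0$.

The choice of enumeration does not matter, since its upper limit is $\bigwedge\{\bigvee(X-E):E\text{ finite}\}$. An ideal of sets is a *p-ideal* if for any countably many members $X_n$ it has a member $X$ with every $X_n-X$ finite.

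**Lemma 2.** *Let $\lim_ka_{nk}=\mathbf 0$ for each $n$. Then there are numbers $k_n$ such that the family $\langle a_{nk}:n\in\omega,\ k\ge k_n\rangle$, arranged in a sequence, converges to $\mathbf 0$. In particular $\lim_na_{nk_n}=\mathbf 0$.*

*Proof.* Let $b_{nk}=\bigvee_{j\ge k}a_{nj}$. For each $n$, the nonzero elements among $-b_{n0}$ and the differences $b_{nk}-b_{n,k+1}$ form a maximal antichain. By weak distributivity and ccc there are $q_0,q_1,\dots$ with supremum $\mathbf 1$ such that, for all $i$ and $n$, $q_i$ is disjoint from $b_{nk}$ when $k$ is large. Choose $k_n$ so that $b_{nk_n}$ is disjoint from $q_0,\dots,q_n$. Each $q_i$ then meets only finitely many terms of the family, so it is disjoint from the upper limit. $\square$

**Corollary.** (i) *$I_s$ is a p-ideal.*

(ii) *If $a\in cl(C_n)$ for every $n$, then there are $c_n\in C_n$ with $\lim c_n=a$.*

*Proof.* For (i), apply Lemma 2 to enumerations of the given infinite members of $I_s$.

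For (ii), suppose that $\lim_kc_{nk}=a_n$ and $\lim_na_n=a$. Lemma 2, applied to $c_{nk}\vartriangle a_n$, gives $k_n$ with $\lim_nc_{nk_n}=a$. So the limits of sequences from a set form a closed set, which is its closure. In particular, each $C_n$ contains a sequence converging to $a$, and the same diagonalization with $a_n=a$ gives the $c_n$. $\square$

The following principle is a consequence of the Proper Forcing Axiom. Relative to a supercompact cardinal, it is also consistent with GCH [T].

**(∗) Dichotomy for p-ideals.** *If $I$ is a p-ideal of countable subsets of a set $S$, containing the finite subsets, then one of the following holds:*

(i) *some uncountable $Y\subset S$ has all its countable subsets in $I$;*

(ii) *$S$ is a union of countably many sets, none of which has an infinite subset in $I$.*

**Lemma 3.** *Every uncountable $Y\subset B^+$ has a countable subset that is not in $I_s$.*

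*Proof.* Using ccc, choose successively a countable subset $Y_n$ of $Y-\bigcup_{i<n}Y_i$ with the same supremum as that set. Let $X=\bigcup_nY_n$ and take $y\in Y-X$. Then $y\le\bigvee Y_n$ for all $n$. Every finite set $E$ is disjoint from some $Y_n$, so $\bigvee(X-E)\ge y>\mathbf 0$. Hence $X\notin I_s$. $\square$

**Theorem** ([BJP], [V])**.** *If* (∗) *holds, then there is a strictly positive Maharam submeasure on every weakly distributive complete ccc Boolean algebra.*

*Proof.* By the Corollary, Lemma 3 and (∗), we have $B^+=\bigcup_nS_n$, where no $S_n$ has an infinite subset in $I_s$. Let
$$C_n=\{c:\ c\ge s\text{ for some } s\in S_0\cup\dots\cup S_n\}.$$
These sets are upward closed and increase to $B^+$. No sequence in $C_n$ converges to $\mathbf 0$. Otherwise some sequence in $S_0\cup\dots\cup S_n$ would too, and its range would be an infinite member of $I_s$ with infinitely many elements in one $S_i$.

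By part (ii) of the Corollary, $\mathbf 0\notin cl(C_n)$. Thus $cl(B-C_n)$ is a closed neighborhood of $\mathbf 0$. Let $\mu_n$ be given for it by the Neighborhood Theorem, and put $\mu=\sum_n2^{-n}\mu_n$.

Suppose that $\mu(a)=0$. Then $a\in cl(B-C_n)$ for every $n$, so by the Corollary $a=\lim x_n$ for some $x_n\notin C_n$. For each $k$, the element $\bigwedge_{n\ge k}x_n$ lies outside $C_n$ for all $n\ge k$, and therefore equals $\mathbf 0$. Hence $a=\liminf x_n=\mathbf 0$, and $\mu$ is strictly positive. $\square$
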